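\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed,cite}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\begin{document}

\begin{center}
{\LARGE\bf Multifield Inflation, Ghost-Free de Sitter\\[4pt] Supergravity and the Super-Higgs Effect}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine which theories of real scalars coupled to gravity can be embedded in supergravity with one nilpotent superfield $S$, with no ghost anywhere in field space. A sigma model with a complete real-analytic metric, a potential $V$ and a gravitino mass $m(\phi)$ has such an embedding if and only if $V+3m^2>2|\nabla m|^2$. In particular, every $V\ge0$ can be combined with every constant $m>0$. The embedding preserves the symmetries of the sigma model and gives the partner scalars any desired masses. For constant $m$, only $S$ has an $F$-term throughout the evolution. We also show that a negative K\"ahler metric for $S$ produces a physical spin-1/2 ghost in every gauge, contrary to a recent claim. It follows that the partner scalars cannot in general be omitted. Without them, a bounded potential and a massive gravitino can coexist on a Poincar\'e disk only for $\alpha\le1$, and on no complete moduli space of finite volume. With them, we obtain explicit ghost-free $SL(2,\mathbb Z)$ invariant models of plateau inflation for all $\alpha$.
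\end{abstract}

\section{Introduction}

A supergravity model of cosmology has to accommodate three very different scales: the energy of inflation, the gravitino mass, and the present vacuum energy $\Lambda\sim10^{-120}$ in Planck units. Kallosh, Linde and Scalisi \cite{KLS} showed that one chiral superfield $\Phi$ and one nilpotent superfield $S$ are enough for this. Their models are
\be\label{KLS}
\hat K=-\tfrac12(\Phi-\bar\Phi)^2+S\bar S,\qquad W=g(\Phi)+Sf(\Phi),\qquad S^2=0,
\ee
with $\Phi=(\phi+ia)/\sqrt2$. Along $a=0$ the potential is $f^2+g'^2-3g^2$. They impose $D_\Phi W=0$ at the minimum, so that the gravitino absorbs only the fermion of $S$ and the Volkov--Akulov interactions drop out in the unitary gauge. These models have a single inflaton, and the stability of its partner $a$ must be checked case by case.

The strongest later statement is ``streamlined supergravity'' \cite{KL}. There one chooses any K\"ahler potential and any scalar potential, and solves for the K\"ahler metric of $S$. The solution is often negative, and it is argued in \cite{KL} that this does no harm. We will see that it always produces a ghost. One therefore has to ask again which scalar theories have a consistent embedding. We answer this question with three changes to the setting of \cite{KLS}.

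1. We start from any number of real fields on a Riemannian manifold $\cN$, which need not be K\"ahler:
\be\label{sigma}
e^{-1}\mathcal L=\tfrac12R-\tfrac12G_{ij}(\phi)\,\partial_\mu\phi^i\partial^\mu\phi^j-V(\phi).
\ee
We also prescribe the gravitino mass $m(\phi)$.

2. We give each real field one partner. The complex fields take values in a tube $\cM$ around $\cN$, with a K\"ahler potential that vanishes on $\cN$ and obeys $K^{i\bar j}K_iK_{\bar j}<3$.

3. We require $\cM$ to be complete and the theory to be free of ghosts on all of $\cM$, and not just near one trajectory.

Our main result is that {\it such an embedding exists if and only if}
\be\label{main}
V+3m^2>2\,G^{ij}\partial_im\,\partial_jm .
\ee
For constant $m$ and $V\ge0$ this is no restriction at all. The condition $D_iW=0$, imposed in \cite{KLS} at the minimum, then holds on the whole of $\cN$.

Section 2 reviews earlier work and fixes the notation. Section 3 constructs the models. Section 4 treats the fermions and shows that the metric of $S$ must be positive. Section 5 gives sharp limits on what can be done without partner scalars. Section 6 contains explicit examples. All statements concern the two-derivative bosonic action with its supersymmetric completion, at tree level.

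\section{Review of earlier work}

General inflaton potentials were obtained with a stabilizer field in \cite{KLR}. The stabilizer was made nilpotent in \cite{FKL}, and supersymmetry breaking at the exit from inflation was included in \cite{DZ,KLS}. The component action is derived in \cite{action}.

Let $z^i$, $i=1,\dots,n$, be coordinates on a connected K\"ahler manifold $\cM$. The most general couplings to $S$ are
\be\label{general}
\hat K=K+bS+\bar b\bar S+c\,S\bar S,\qquad W=g(z)+Sf(z),
\ee
where $K,b,c$ depend on $z$ and $\bar z$. The bosonic action is the standard one evaluated at $S=0$. The auxiliary fields are $F^A=-e^{K/2}\hat K^{A\bar B}\bar D_{\bar B}\bar W$ with $A=(i,S)$, and the constraint $S^2=0$ requires $F^S\ne0$. Completing the square in the potential gives
\be\label{pot}
\hat V=V_g+h|F^S|^2,\qquad V_g=|\cF|^2-3u,\qquad h=c-K^{i\bar j}\,\bar b_i\,b_{\bar j},
\ee
where
\be
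u=m_{3/2}^2=e^K|g|^2,\qquad \cF_i=e^{K/2}D_ig,\qquad |\cF|^2=K^{i\bar j}\cF_i\bar\cF_{\bar j}.
\ee
Thus $V_g$ is the potential of the model without $S$. Given $K_{i\bar j}>0$, the full metric $\hat K_{A\bar B}$ is positive exactly when $h>0$.

We use the real metric $ds^2=2K_{i\bar j}dz^id\bar z^{\bar j}$. For a real function $\psi$ we then have $|\nabla\psi|^2=2|\partial\psi|^2$ and $\Delta\psi=2K^{i\bar j}\psi_{i\bar j}$. Since $|\partial u|^2=u|\cF|^2$,
\be\label{Vg}
V_g=2|\nabla m_{3/2}|^2-3m_{3/2}^2\qquad\text{wherever }g\neq0 .
\ee

We call a model {\it healthy} if $K_{i\bar j}>0$, $0<h<\infty$ and $F^S\ne0$ at every point of $\cM$. In a healthy model
\be\label{floor}
\hat V>V_g .
\ee
Conversely, any smooth $\hat V>V_g$ is obtained from
\be\label{h}
b=0,\qquad f=M=\text{const},\qquad c=h=\frac{M^2e^K}{\hat V-V_g}.
\ee
Generating the potential through the metric of $S$ is an idea of \cite{MS}, and the formula \eqref{h} is from \cite{KLRY,KL}. In \cite{KLRY} the condition $D_iW=0$ was arranged along trajectories in the flat plane and in products of disks. Examples with $h<0$ are reviewed in Section 3 of \cite{KL}, where they are argued to be consistent. Guleryuz \cite{Gul} instead takes $h>0$ as a requirement, identifies it with \eqref{floor}, and notes that it can be met locally.

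Inequalities of the form \eqref{main} are familiar from positive energy theorems \cite{BT}, and a related one follows from causality for orthogonal nilpotent superfields \cite{BCD}. What is new here is that \eqref{main} is sufficient globally and for every target space, that $h>0$ is necessary, and the restrictions which this places on a given K\"ahler manifold.

We borrow several tools. Doubling real fields by complexification is standard for supersymmetric Goldstone bosons \cite{QG}. The complexification of a general Riemannian manifold is the Grauert tube of \cite{GS}. Logarithmic K\"ahler potentials with bounded gradient, and the geometry that they define, go back to \cite{DF}.

\section{General models with an arbitrary sigma model}

Let $(\cN,G)$ be a connected, complete, real-analytic Riemannian manifold of dimension $n$. Let $V$ be smooth and $m>0$ real-analytic. Let $\Gamma$ be a closed group of isometries, possibly trivial, that preserves $V$ and $m$. Finally, let $\mu^2_{ij}(\phi)\ge0$ be any smooth $\Gamma$-invariant symmetric tensor.

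\noindent{\bf Result 1.} {\it
(a) If $\cN$ is isometrically embedded in the scalar manifold of a healthy model, with $\hat V=V$ and $m_{3/2}=m$ on $\cN$, then \eqref{main} holds.

\noindent(b) If \eqref{main} holds, there is such a model with $n$ unconstrained chiral superfields and a complete $\cM$. The group $\Gamma$ is a symmetry of its full action. Every solution of \eqref{sigma} is an exact solution of the model, the partner scalars have mass matrix $\mu^2_{ij}$, and $\inf\hat V=\inf V$.

\noindent(c) If $m$ is constant and $V\ge0$, then $D_iW=0$ on $\cN$, and $\hat V$ can be taken bounded when $V$ and $\mu^2$ are bounded. No model with fewer than $n$ unconstrained chiral superfields has $D_iW=0$ and $W\ne0$ on $\cN$.}

Part (a) follows from \eqref{Vg} and \eqref{floor}, since the gradient along $\cN$ is no longer than the full gradient. We now construct the model.

\subsection{The complex fields}

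Write points of the tangent bundle as $(\phi,v)$. Geodesics are analytic in their parameter, so for small $v$ we may define, in each analytic chart,
\be
\sqrt2\,z=\exp_\phi(iv)=\phi+iv+O(v^2).
\ee
These are holomorphic coordinates for a canonical complex structure near the zero section \cite{GS}. Isometries of $\cN$ act holomorphically, and $v\to-v$ is complex conjugation. The function
\be
\rho=G_{ij}v^iv^j=-\tfrac12G_{ij}(z-\bar z)^i(z-\bar z)^j+O(v^3)
\ee
is invariant under both. On $\cN$ it obeys
\be\label{jet}
\rho=\rho_i=0,\qquad \rho_{i\bar j}=-\rho_{ij}=G_{ij}.
\ee

In this subsection norms of forms refer to the metric $\rho_{i\bar j}$. Near $\cN$ we have $|\partial\rho|^2=2\rho+O(v^3)$. By continuity there is a positive, continuous, invariant function $r(\phi)$ such that the following hold on the closed tube $|v|\le r(\phi)$:
\begin{itemize}\itemsep0pt
\item the complex structure is defined, $\rho_{i\bar j}>0$ and $|\partial\rho|^2\le4\rho$;
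\item the projection $(\phi,v)\mapsto\phi$ stretches lengths by at most a factor 2;
\item $m$ extends to an invariant holomorphic function $g$, with $g(\bar z)=\overline{g(z)}$.
\end{itemize}
Functions of $\phi$ are regarded as functions on the tube through the projection.

The tube may become thin at infinity, so we need a slowly varying measure of its width. The group $\Gamma$ acts properly. Hence there is a locally finite, smooth, invariant partition of unity $\zeta_k$ whose supports are compact modulo $\Gamma$ \cite{Palais}. The derivatives of each $\zeta_k$ are bounded on the closed tube. If the constants $\epsilon_k>0$ are small enough, the function $t=\sum_k\epsilon_k\zeta_k$ therefore satisfies
\be
0<t\le\min(1,r),\qquad |\partial t|\le\tfrac1{20},\qquad -\tfrac1{20}\rho_{i\bar j}\le t_{i\bar j}\le\tfrac1{20}\rho_{i\bar j}.
\ee
Put $\sigma=\rho/t^2$. Then
\be\label{levi}
t^2\sigma_{i\bar j}=\rho_{i\bar j}-\frac2t\,(\rho_it_{\bar j}+t_i\rho_{\bar j})+\frac{6\rho}{t^2}\,t_it_{\bar j}-\frac{2\rho}t\,t_{i\bar j}.
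\ee
For $\sigma\le1$ we have $|\partial\rho|\le2t$. The second term of \eqref{levi} then has norm at most $8/20$, the third is non-negative, and the fourth has norm at most $2/20$. So $\sigma_{i\bar j}>0$, and the function
\be
p=\rho+3\sigma^2\qquad\text{obeys}\qquad p_{i\bar j}=\rho_{i\bar j}+6\sigma\sigma_{i\bar j}+6\sigma_i\sigma_{\bar j}\ge\rho_{i\bar j}
\ee
on the region $\sigma\le1$.

\subsection{The K\"ahler potential}

Let $\cM$ be the part of the tube where $p<3$. It lies inside $\sigma<1$. We define
\be\label{K}
K=-3\log\Omega,\qquad \Omega=1-p/3 .
\ee
Differentiating twice gives
\be\label{metric}
K_{i\bar j}=\frac{p_{i\bar j}}{\Omega}+\frac13K_iK_{\bar j}.
\ee
Since $0<\Omega\le1$, this shows that $K_{i\bar j}\ge\rho_{i\bar j}$. It also shows that $K_{i\bar j}>\frac13K_iK_{\bar j}$, which is equivalent to
\be\label{three}
K^{i\bar j}K_iK_{\bar j}<3 .
\ee
Moreover $K=\rho+O(v^4)$. Hence $K$ obeys \eqref{jet}, and the induced metric on $\cN$ is $G_{ij}$.

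To see that $\cM$ is complete, take a curve of finite length. Its projection has finite length, so it stays in a compact subset of $\cN$. By \eqref{three}, $K$ is bounded along the curve, so $p$ stays bounded away from 3. The curve therefore stays in a compact subset of $\cM$.

\subsection{The potential and the masses}

Take $W=g+MS$. On $\cN$ we have $K=K_i=0$, $g=m$ and $\partial g/\partial z^i=\sqrt2\,\partial m/\partial\phi^i$. Thus $V_g|_\cN=2|\nabla m|^2-3m^2$, and \eqref{main} says that
\be
\delta(\phi)\equiv\tfrac12\big(V-V_g|_\cN\big)>0 .
\ee
Let $\lambda(s)=se^{-1/s}$ for $s>0$ and $\lambda(s)=0$ otherwise. This function is smooth and non-negative, and $\lambda(s)>s-1$. We choose
\be\label{Vhat}
\hat V=V(\phi)+\tfrac12\mu^2_{ij}(\phi)v^iv^j+\delta\,\lambda\Big(1+\frac{V_g-V}{\delta}\Big).
\ee
The argument of $\lambda$ equals $-1$ on $\cN$, so the last term vanishes near $\cN$. The inequality $\lambda(s)>s-1$ gives $\hat V>V_g$ everywhere. Equation \eqref{h} now defines a healthy model, with $\hat V\ge V(\phi)$ and equality on $\cN$. The functions $K$, $g$ and $h$ are $\Gamma$-invariant, so the whole supergravity action is invariant, with $S$ neutral.

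Complex conjugation is an isometry of $\cM$ that preserves $\hat V$ and has $\cN$ as its fixed set. Every solution of \eqref{sigma} is therefore a solution of the full equations. The partner fluctuations are odd under conjugation, so at linear order they mix neither with the $\phi^i$ nor with the spacetime metric.

In normal coordinates centered at a point of $\cN$ one has $K=-\frac12(z-\bar z)^2+O(z^4)$, and the fiber over that point is ${\rm Re}\,z=0$. The covariant Hessian of \eqref{Vhat} in the partner directions is thus exactly $\mu^2_{ij}$. On a moving background the mass matrix also contains the usual term proportional to the curvature of $\cM$ times $\dot\phi^2$. That term does not depend on $\mu^2$. For any continuous bound on the kinetic energy, $\mu^2(\phi)$ can be chosen to dominate it. This proves (b).

If $m$ is constant, then $D_iW=mK_i=0$ on $\cN$. By \eqref{three},
\be\label{neg}
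V_g=m^2e^K\big(K^{i\bar j}K_iK_{\bar j}-3\big)<0
\ee
on all of $\cM$. So {\it every} smooth $\hat V\ge0$ gives a healthy model. For $V\ge0$ we can drop the last term of \eqref{Vhat}, and the rest is bounded when $V$ and $\mu^2$ are, because $\rho<3$.

Finally, suppose that some model has $D_iW=0$ and $W\ne0$ on $\cN$. Then the one-form $\partial\log u$ pulls back to zero on $\cN$. So does its exterior derivative, which is proportional to the K\"ahler form. Thus $T\cN$ is orthogonal to its image under the complex structure, and $\dim_{\mathbb C}\cM\ge n$. This proves (c).

For $\cN=\mathbb R$, $m=g(\phi/\sqrt2)$ and $V=f^2+g'^2-3g^2$, the condition \eqref{main} reads $f^2>0$. So the inflaton dynamics of \eqref{KLS} is a special case.

\section{Fermionic sector during and after inflation}

\subsection{The sign of the nilpotent metric}

We now show that healthy models are exactly the regular models without ghosts.

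\noindent{\bf Result 2.} {\it Consider any model \eqref{general} with $K_{i\bar j}>0$ and $F^S\ne0$, on a spatially flat FLRW solution with $H^2+m_{3/2}^2>0$. If $h>0$, all physical fermion modes have positive norm. If $h<0$, there is a gauge-invariant Hermitian operator with negative square.}

Every point of $\cM$ lies on such a solution, since we can choose the initial velocity to make $3H^2=|\dot z|^2+\hat V$ positive. Here $|\dot z|^2=K_{i\bar j}\dot z^i\dot{\bar z}^{\bar j}$.

We use the conventions of \cite{FVP} with real gamma matrices. At quadratic order in the fermions, solving the constraint by $S|_{\theta=0}=\chi^S\chi^S/2F^S$ adds only a mass term for $\chi^S$, after an integration by parts. The terms with time derivatives are thus the standard ones. They are $\frac i2Q(\Psi,\dot\Psi)$, where $\Psi=(\psi_I,\chi^A)$, the index $I$ labels an orthonormal spatial frame, and
\be\label{Q}
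Q(\Psi,\Psi)=\int\Big[\psi_I^T\psi_I-(\gamma^I\psi_I)^T(\gamma^J\psi_J)+2B(\chi,\chi)\Big],\qquad
B(\chi,\xi)={\rm Re}\,\hat K_{A\bar B}\,\xi^{B\dagger}\chi^A .
\ee
The integral is over a spatial slice. Evaluated on commuting mode functions, $Q$ is their norm. The field $\psi_0$ is a Lagrange multiplier. Its equation is a first class constraint, which generates the linearized supersymmetry
\be\label{susy}
\delta_\epsilon\chi^A=\tfrac1{\sqrt2}P_L\big(\gamma^0\dot z^A+F^A\big)\epsilon,\qquad
\gamma^I\delta_\epsilon\psi_I=\big[i\gamma^Ik_I+\tfrac32(H\gamma^0+\hat m)\big]\epsilon .
\ee
Here $\dot z^S=0$, $k_I$ is the physical momentum, and $\hat m=e^{K/2}(gP_R+\bar gP_L)$. Physical modes are solutions of the constraint modulo \eqref{susy}, and $Q$ is gauge invariant on them.

{\it The case $h>0$.} The matrix in square brackets in \eqref{susy} is invertible. Indeed, its product with $i\gamma^Ik_I+\frac32(H\gamma^0-\hat m^\dagger)$ is $-k^2-\frac94(H^2+u)$. We can therefore impose $\gamma^I\psi_I=0$. In this gauge \eqref{Q} is a sum of positive terms.

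{\it The case $h<0$.} The values of $\chi^A$ at a point form a real vector space of dimension $4n+4$, on which $B$ has signature $(4n,4)$. Let $\epsilon$ be a real commuting spinor. The matrices $\gamma^0P_{L,R}$ are antisymmetric, so the terms mixing $\dot z$ with $F$ drop out of $B(\delta_\epsilon\chi,\delta_\epsilon\chi)$. Using $\hat K_{A\bar B}F^A\bar F^{\bar B}=\hat V+3u$ and the Friedmann equation, we find
\be\label{gold}
B(\delta_\epsilon\chi,\delta_\epsilon\chi)=\tfrac14\big(|\dot z|^2+\hat V+3u\big)\,\epsilon^T\epsilon=\tfrac34\big(H^2+m_{3/2}^2\big)\,\epsilon^T\epsilon .
\ee
This is the combination familiar from the cosmological super-Higgs effect \cite{KKLV}. It is positive whatever the sign of $h$.

The gauge directions therefore span a four-dimensional {\it positive} subspace. Its $B$-orthogonal complement has signature $(4n-4,4)$. Choose $\xi$ in this complement with $B(\xi,\xi)<0$, choose a real test function $w(\mathbf x)$, and define
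\be
O=\int w\,B(\chi,\xi).
\ee
This operator is Hermitian. It is gauge invariant because $B(\delta_\epsilon\chi,\xi)=0$, so its bracket with the constraint vanishes. Its Dirac bracket with itself, in any gauge, is then equal to its bracket before gauge fixing. The latter follows from $\{\chi^A(\mathbf x),\chi^{B\dagger}(\mathbf y)\}=\hat K^{A\bar B}\delta^3(\mathbf x-\mathbf y)$, and gives
\be
O^2=\tfrac14B(\xi,\xi)\int w^2<0 .
\ee
This is impossible in a Hilbert space. An overall change of sign does not help, because the helicity-3/2 modes have positive norm. The four negative directions make up one Weyl fermion. This proves Result 2.

It is useful to see the ghost in the gauge $\chi^S=0$ used in \cite{KL}. In a vacuum, subtract from $\chi^A$ its component along $F^A$. The norm of the gauge-invariant remainder is given by the matrix
\be\label{Keff}
K_{i\bar j}-\frac{\cF_i\bar\cF_{\bar j}}{\hat V+3m_{3/2}^2}.
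\ee
Relative to $K_{i\bar j}$, one eigenvalue is $h|F^S|^2/(\hat V+3m_{3/2}^2)$. For $K=-3\alpha\log(T+\bar T)$, constant $g$ and $\hat V\to0$, it equals $1-\alpha$.

The gauge choice does remove the kinetic term of $\chi^S$. But it leaves the mixing $\cF_i\,\bar\psi_\mu\gamma^\mu\chi^i$, which is responsible for the second term of \eqref{Keff}. In a vacuum with $\hat V+3m_{3/2}^2>0$, a negative $h$ forces $\cF_i\ne0$, so this mixing is always present when it matters. For the same reason, in the gauge where the goldstino vanishes, $\chi^S$ is linear in the $\chi^i$ and its negative kinetic term contributes at quadratic order.

\subsection{The super-Higgs effect in the new models}

In the models of Section 3 we may set $\chi^S=0$ everywhere, since $F^S$ never vanishes. All Volkov--Akulov terms then disappear \cite{action}. As $b=0$, the remaining fermionic action is that of ordinary supergravity with $K$ and $g$ (see also \cite{Gul}). On $\cN$ the K\"ahler connection vanishes, and \eqref{jet} gives
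\be
\cF_i=\sqrt2\,\partial_im,\qquad e^{K/2}\nabla_iD_jW=2\nabla_i\nabla_jm-mG_{ij}.
\ee
With the Majorana spinors $\eta^i=\chi^i+\chi^{\bar i}$, the quadratic action on any solution of \eqref{sigma} is
\begin{align}
e^{-1}\mathcal L={}&-\tfrac12\bar\psi_\mu\gamma^{\mu\nu\rho}D_\nu\psi_\rho+\tfrac12m\,\bar\psi_\mu\gamma^{\mu\nu}\psi_\nu-\tfrac12G_{ij}\,\bar\eta^i\slashed D\eta^j
-\tfrac12\big(2\nabla_i\nabla_jm-mG_{ij}\big)\bar\eta^i\eta^j\nonumber\\
&+\tfrac12G_{ij}\,\bar\psi_\mu\slashed\partial\phi^j\gamma^\mu\eta^i+\partial_im\,\bar\psi_\mu\gamma^\mu\eta^i .
\end{align}
It contains neither $V$ nor $\mu^2$. For $n=1$ the inflatino mass is $g''-g$, in agreement with \cite{KLS}. For constant $m$ the last term is absent at all times, and every inflatino has mass $m$. The only mixing left is the one proportional to $\partial\phi$, which is present on any rolling background and switches off in the vacuum.

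\section{General models with $\Lambda\approx0$ and a bounded potential}

In Result 1(c) the vacuum energy $\Lambda=\min V$ can have any non-negative value. Adding a constant to $V$ changes only $h$, and leaves the position of the vacuum and the masses of scalars and fermions as they were. Thus $\Lambda\sim10^{-120}$ is compatible with any gravitino mass and any inflationary plateau.

When the desired target space is already K\"ahler, one would like to use it as $\cM$ and avoid the partners, as in \cite{KL}. We now find out when this is possible for a bounded potential. The obstructions below use only $\hat V\ge V_g$. They therefore also apply to ordinary supergravity, with or without $D$-terms.

\subsection{Homogeneous spaces}

\noindent{\bf Result 3.} {\it Let $\cM$ be complete, and compact modulo its holomorphic isometries. The following are equivalent:

(i) some healthy model on $\cM$ has $g\not\equiv0$ and a potential bounded above;

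(ii) $\cM$ has a global K\"ahler potential with $K^{i\bar j}K_iK_{\bar j}\le3$;

(iii) every smooth $\hat V>0$ occurs in a healthy model on $\cM$, with any prescribed nonzero gravitino mass at a given point.}

Given (ii), a constant $g$ makes $V_g\le0$, and \eqref{h} gives (iii). Clearly (iii) implies (i).

For the remaining implication consider the smooth function $\psi=\log(1+u)$. From $u_{i\bar j}=uK_{i\bar j}+\cF_i\bar\cF_{\bar j}$ and $u_iu_{\bar j}=u\,\cF_i\bar\cF_{\bar j}$ we obtain
\be
\psi_{i\bar j}=\frac{uK_{i\bar j}}{1+u}+\frac{\cF_i\bar\cF_{\bar j}}{(1+u)^2}.
\ee
Together with \eqref{floor}, this gives
\be\label{psi}
\Delta\psi\ge\frac{2nu}{1+u},\qquad |\nabla\psi|^2\le\frac{2u(\hat V+3u)}{(1+u)^2}.
\ee
If $\hat V\le C$ with $C>0$, the second inequality shows that $|\nabla\psi|^2\le6+C/2$.

The function $u$ is unbounded. To see this we use the Omori--Yau principle \cite{OY}: on a complete manifold with Ricci curvature bounded below, a smooth function that is bounded above approaches its supremum along a sequence on which $\limsup\Delta\psi\le0$. For bounded $u$, the first inequality in \eqref{psi} would then give $\sup u=0$.

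Choose points $x_k$ with $u(x_k)\to\infty$, and holomorphic isometries $I_k$ such that the points $I_k^{-1}x_k$ stay in a compact set. Since $\nabla\psi$ is bounded, $u\circ I_k\to\infty$ uniformly on compact sets. On any such set, for large $k$, the function
\be
K^{(k)}=\log u\circ I_k-\log u(x_k)
\ee
is a K\"ahler potential with $|\partial K^{(k)}|^2\le3+C/(u\circ I_k)$. By the Arzel\`a--Ascoli theorem a subsequence converges locally uniformly. The differences between these potentials are pluriharmonic, so their derivatives converge as well. The limit satisfies (ii).

\subsection{Disks and the flat plane}

Here the obstruction can be made quantitative.

\noindent{\bf Result 4.} {\it Suppose that the scalar manifold of a healthy model contains a holomorphic disk with K\"ahler potential $-3\alpha\log(1-Z\bar Z)$, and that $m_{3/2}=m_0>0$ at $Z=0$. Then, for $1/\alpha<r^2<1$,}
\be\label{disk}
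\max_{|Z|=r}\hat V>3m_0^2\,\frac{\alpha r^2-1}{(1-r^2)^{3\alpha}} .
\ee

On the disk, $u=|g|^2(1-Z\bar Z)^{-3\alpha}$ with $g$ holomorphic and $|g(0)|=m_0$. Take a point where $|g|$ is largest on the circle $|Z|=r$. By the maximum principle, at this point $|g|\ge m_0$ and the radial derivative of $|g|$ is non-negative. The angular derivative vanishes. Hence $Zg'/g$ is real and non-negative, and
\be
Z\partial_Z\log u\ge\frac{3\alpha r^2}{1-r^2},\qquad
\frac{|\cF|^2}{u}\ge\frac{(1-r^2)^2}{3\alpha}\,|\partial_Z\log u|^2\ge3\alpha r^2 .
\ee
Now \eqref{floor} gives \eqref{disk}. The bound is sharp, because its right-hand side equals $V_g$ for constant $g$.

The same argument in the flat plane, in the frame $K=\Phi\bar\Phi$, gives
\be
\max_{|\Phi|=r}\hat V>m_0^2\,e^{r^2}(r^2-3),\qquad r^2>3 .
\ee
So on the geometry of \eqref{KLS}, no healthy model with $g\not\equiv0$ has a potential of polynomial growth in all directions.

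For a product of disks with parameters $\alpha_i$, {\it a bounded potential with $g\not\equiv0$ is possible if and only if $\sum_i\alpha_i\le1$.} For necessity, apply \eqref{disk} to the diagonal disk through a point where $g\ne0$; it has $\alpha=\sum_i\alpha_i$. For sufficiency, the standard K\"ahler potential has $|\partial K|^2=3\sum_i\alpha_i|Z_i|^2<3$. In particular, seven disks with $3\alpha_i=1$ are excluded. For the other bounded symmetric domains, the least possible value of $\sup|\partial K|^2$ is computed in \cite{CLS}, which makes Result 3 explicit for them too.

These are statements about the whole manifold. The region with ghosts may lie far from a chosen trajectory, and one may then use the model as an effective theory on a smaller domain. For modular symmetry the obstruction is more serious.

\subsection{Moduli spaces of finite volume}

\noindent{\bf Result 5.} {\it Let $\cM$ be a complete K\"ahler manifold or orbifold of finite volume. In a healthy model with $g\not\equiv0$,}
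\be\label{fin}
\int_\cM\big(1+\max(\hat V,0)\big)^s=\infty\qquad\text{for every }s>0 .
\ee

We use a cutoff argument of the kind introduced in \cite{Yau}. Let $\zeta$ equal 1 on a ball of radius $L$ and vanish outside the concentric ball of radius $2L$, with $0\le\zeta\le1$ and $|\nabla\zeta|\le1/L$. Multiply the first inequality in \eqref{psi} by $\zeta^2(1-e^{-s\psi})$ and integrate by parts:
\be
2n\int\zeta^2\,(1-e^{-s\psi})\,\frac u{1+u}\le\int\Big(2\zeta|\nabla\zeta||\nabla\psi|-s\,\zeta^2e^{-s\psi}|\nabla\psi|^2\Big).
\ee
Where $u\ge\hat V$, \eqref{psi} gives $|\nabla\psi|^2\le8$, and the integrand on the right is at most $2\sqrt8/L$. Where $u<\hat V$, completing the square bounds it by $|\nabla\zeta|^2e^{s\psi}/s\le(1+\hat V)^s/(sL^2)$. If the integral \eqref{fin} were finite, the right-hand side would tend to zero as $L\to\infty$. This would force $u\equiv0$.

In particular, a single modulus $\tau=x+iy$ with $SL(2,\mathbb Z)$ invariance cannot have a plateau together with a massive gravitino. Such plateaus are studied in \cite{mod}. Their embedding with constant $g$ is invariant only in the bosonic sector, and Appendix B of \cite{KL} proposes a $\tau$-dependent superpotential to cure this. Invariance of the fermionic sector requires $u=|g|^2y^{-3\alpha}$ to be invariant \cite{FLST}, and Result 5 then applies to every holomorphic choice of $g$.

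We can also see where the ghost appears. Let $\eta(\tau)$ be the Dedekind function. Then $P=g\,\eta^{6\alpha}$ is holomorphic, and $|P|^2=u\,(y|\eta|^4)^{3\alpha}$ is invariant. Cut the fundamental domain at $y=Y>1$, and suppose that the vacuum $\tau_0$, with gravitino mass $m_0$, lies below the cut.

The sides of the domain are identified, so by the maximum principle $|P|$ attains its maximum on $y=Y$. At that point $|P|\ge|P(\tau_0)|$ and $\partial_y|P|\ge0$. With $E_2$ the Eisenstein series, $\partial_y\log|\eta|^4=-\frac\pi3{\rm Re}\,E_2$. Hence
\be
\partial_y\log u\ge\alpha\Big(\pi\,{\rm Re}\,E_2-\frac3Y\Big),\qquad \frac{|\cF|^2}u\ge\frac{Y^2}{3\alpha}\,(\partial_y\log u)^2 .
\ee
For large $Y$, up to relative corrections of order $e^{-2\pi Y}$, we have $E_2=1$ and $|\eta|^4=e^{-\pi Y/3}$. To the same accuracy, \eqref{floor} gives
\be\label{modbound}
\max_{y=Y}\hat V>m_0^2\left(\frac{y_0|\eta(\tau_0)|^4}{Y}\right)^{3\alpha}e^{\pi\alpha Y}\left[\frac\alpha3(\pi Y-3)^2-3\right].
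\ee
This needs the model to be healthy only for $y\le Y$. The right-hand side is the potential of the superpotential $\eta^{-6\alpha}$, whose growth at the cusp is well known \cite{FILQ}. We see that neither another superpotential nor a nilpotent field can reduce this growth.

As an illustration take $\alpha=1$ and $\tau_0=i$, where $|\eta|^4\approx0.348$. For a plateau $V\propto1-1/y$, slow roll gives about $3y/2$ e-folds, so 60 e-folds correspond to $Y\approx40$. If $\hat V\le10^{-10}$ at that height, \eqref{modbound} requires $m_0<10^{-31}$. This is far below the range $10^{-15}$--$10^{-13}$ considered in \cite{KLS}. For a heavier gravitino the model fails at values of $y$ reached during observable inflation.

\section{New models in examples}

In the examples below, $\rho_{i\bar j}>0$ on the whole region $\rho<3$, so the auxiliary function $\sigma$ is not needed and we take $p=\rho$. Let $q=\rho^{i\bar j}\rho_i\rho_{\bar j}$. Then \eqref{metric} gives $|\partial K|^2=q/(\Omega+q/3)$, and the models take the closed form
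\be\label{closed}
\hat K=-3\log\Omega+\frac{M^2\,S\bar S}{\Omega^3\,\hat V+3m^2\,\Omega/(\Omega+q/3)},\qquad W=m+MS,\qquad \Omega=1-\frac\rho3 .
\ee
They are healthy for every $\hat V\ge0$. The choice $M^2=\Lambda+3m^2$ normalizes $S$ canonically in the vacuum.

\subsection{Flat and spherical target spaces}

For $n$ canonical fields, put $\Phi^i=(\phi^i+ia^i)/\sqrt2$ and
\be
\rho=-\tfrac12\sum_i(\Phi^i-\bar\Phi^i)^2=|a|^2,\qquad q=2\rho,\qquad \hat V=V(\phi)+\tfrac12\mu^2\rho .
\ee
For $n=1$, the function $K$ is one of the logarithmic alternatives mentioned in \cite{KLS}. Expanding the metric,
\be
K_{i\bar j}=\big(1+\tfrac13|a|^2\big)\delta_{ij}+\tfrac23a_ia_j+O(a^4),
\ee
we find the mass matrix of the partners on a moving background:
\be\label{flatmass}
\big(\mu^2-\tfrac13\dot\phi^2\big)\delta_{ij}-\tfrac23\dot\phi_i\dot\phi_j\ \ge\ \big(\mu^2-\dot\phi^2\big)\delta_{ij}.
\ee
Since $\dot\phi^2\le6H^2$, a constant $\mu^2>7H_{\max}^2$ keeps all partners heavier than $H$ during and after inflation. This holds for every $V\ge0$.

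Now restrict $K$ to the quadric $\sum_i(\Phi^i)^2=R^2/2$. This is a closed complex submanifold, so completeness and \eqref{three} are inherited. Its real points form the sphere $S^{n-1}$ of radius $R$. With $\hat V=V(R\phi/|\phi|)+\frac12\mu^2\rho$, and $q$ computed on the quadric, \eqref{closed} embeds any non-negative potential on a sphere of any dimension.

\subsection{$SL(2,\mathbb Z)$ invariant plateau models}

Let $V(T)\ge0$ be any smooth modular invariant function of $T=-i\tau$, for example a plateau potential of the kind studied in \cite{mod}. Introduce a second half-plane variable $U$, and let $SL(2,\mathbb R)$ act on $T$ and $\bar U$ by the same M\"obius map. This action is holomorphic in $(T,U)$. The space $\cN$ is the locus $U=\bar T$.

In place of the squared length $\rho$ of Section 3 we use Calabi's diastasis \cite{Calabi}, which agrees with it to second order:
\be
\rho=\frac{3\alpha}2\log\frac{|T+U|^2}{(T+\bar T)(U+\bar U)}=-\frac{3\alpha}2\log(1-X),\qquad X=\frac{|T-\bar U|^2}{|T+U|^2}.
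\ee
The function $X$ depends only on the hyperbolic distance between $T$ and $\bar U$, so $\rho$ is invariant. The metric $\rho_{i\bar j}$ is the complete product metric of two half-planes, each with parameter $\alpha/2$. From
\be
\rho_T=-\frac{3\alpha}2\,\frac{U-\bar T}{(T+\bar T)(T+U)}
\ee
and the analogous expression for $\rho_U$, we obtain $q=3\alpha X$. The model is \eqref{closed} on the region $\rho<3$, with
\be
\hat V=\tfrac12\big[V(T)+V(\bar U)\big]+\tfrac12\mu^2\rho .
\ee

It is healthy for all $\alpha>0$ and $m>0$. It is complete, because $K_{i\bar j}\ge\rho_{i\bar j}$ and $K$ has bounded gradient and diverges at $\rho=3$. Both $\hat K$ and $W$ are separately modular invariant, so the fermionic action is invariant too. The potential is bounded whenever $V$ is.

The reflection $T\leftrightarrow\bar U$ makes $U=\bar T$ an exact truncation, on which
\be
e^{-1}\mathcal L=\tfrac12R-3\alpha\,\frac{\partial T\,\partial\bar T}{(T+\bar T)^2}-V(T),\qquad m_{3/2}=m,\qquad D_TW=D_UW=0 .
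\ee
To find the partner masses, displace $T$ and $\bar U$ along a geodesic in opposite directions. The Hessian of $\hat V$ is then $\mu^2G_{ij}+\nabla_i\nabla_jV$. On a moving background, the curvature $-2/(3\alpha)$ of the half-plane lowers its eigenvalues by at most $2\dot\phi^2/(3\alpha)$. The term $\rho^2/6$ in $K$ lowers them by at most $\dot\phi^2$, as in \eqref{flatmass}.

If $V$ and its Hessian are bounded, a large enough constant $\mu$ therefore makes both partners heavy. The linear cosmological perturbations are then those of the original bosonic model, for any gravitino mass. There is no conflict with Result 5, since $\cM/SL(2,\mathbb Z)$ has infinite volume.

\section{Conclusions}

We have found the exact condition under which a real sigma model, a potential and a gravitino mass can be embedded in ghost-free supergravity with a nilpotent superfield. It is the single inequality \eqref{main}. For constant gravitino mass it allows every non-negative potential on every complete analytic target space. The embedding keeps all symmetries, stabilizes the partner scalars, and extends the simple super-Higgs effect of \cite{KLS} from the vacuum to the entire field space of the sigma model. It uses the smallest number of superfields for which this is possible.

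The metric of the nilpotent field must be positive, because local supersymmetry always removes a direction of positive norm. This limits the potentials that can be placed on a given K\"ahler manifold, and excludes a modular invariant plateau with one modulus and a massive gravitino. A second modulus removes the obstruction.

We have not studied loop corrections, the strong coupling scale of the nilpotent sector, or a string theory origin of the K\"ahler potentials \eqref{K}. As in \cite{KLS}, the small value of $\Lambda$ is a choice of parameters.

\end{document}
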